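\documentclass[aps,amsmath,amssymb,nopacs]{revtex4}
\usepackage{bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Sharp Error Bounds for the Single-Instance Cavity Equations\\ of Symmetric Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the error made by the cavity equations when they are used to compute the resolvent of one finite symmetric matrix with independent entries. For symmetrically distributed entries, the error at distance $\eps$ from the real axis is controlled by the largest variance of an entry divided by $\eps^2$. No assumption is made on sparsity, row sums or higher moments, and the bounds are optimal up to a constant. A further term covers asymmetric entries, such as those of adjacency matrices. For Poissonian graphs of fixed connectivity and for sparse covariance matrices, the spectral density of a sample of size $N$ is obtained with error $\mathcal{O}(N^{-1}\eps^{-3})$. The equations thus remain valid for $\eps\gg N^{-1/3}$, and at fixed $\eps$ their error is much smaller than the fluctuations between samples.
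\end{abstract}

\maketitle

\section{Introduction}
The semicircle law survives most changes one can make to a random matrix, but it does not survive dilution to a bounded number of non-zero entries per row. The spectrum then depends on the local geometry of the underlying graph, and its ensemble average is described by integral equations \cite{RB,Kuhn}. Rogers, Takeda, P\'erez Castillo and K\"uhn \cite{RTPK} proposed instead a closed set of cavity equations for one given matrix. They argued that these become exact on large tree-like graphs and in the dense limit, and they confirmed this numerically. They gave no estimate of the error at finite size $N$, or of the broadening $\eps$ down to which the equations can be trusted.

Convergence of the spectral distribution at fixed connectivity is now a theorem \cite{KSV,BL}; see \cite{Bordenave} for a survey. It justifies the cavity equations when $N\to\infty$ at fixed $\eps$. Arguments based on tree-like neighborhoods, however, see only distances of order $\log N$, whereas the resolvent is sensitive to distances of order $1/\eps$. Much finer local laws are known when the connectivity diverges \cite{EKYY,ADK,BCHHK}, and for random regular graphs and random lifts \cite{HY,HX}. In those cases the resolvent has a deterministic limit, which is not so for a Poissonian graph of fixed connectivity. General non-asymptotic comparisons with a deterministic equation are given in \cite{BBvH,BvH}, but they require Gaussian or individually small entries. At fixed connectivity, moreover, the normalized trace of the resolvent fluctuates by $N^{-1/2}$ between samples \cite{ST,BGM}, so no prediction made for the whole ensemble can be more accurate than that.

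Here we prove a non-asymptotic error bound for the single-instance equations. It holds for sparse, dense and inhomogeneous matrices alike, and at every energy. For the Poissonian ensembles of \cite{RTPK} it gives an error $\mathcal{O}(N^{-1}\eps^{-3})$, which reaches polynomially small $\eps$ and, at fixed $\eps$, goes below the $N^{-1/2}$ barrier. We know of no earlier bound of this kind for these equations.

The paper is arranged as follows. In Sec.~\ref{sec:error} we state the bound and derive it. In Sec.~\ref{sec:examples} we apply it to tree-like and covariance matrices and show that it is attained. Section~\ref{sec:concl} concludes.

\section{Error of the cavity equations}
\label{sec:error}
Let $A$ be a real symmetric $N\times N$ matrix whose entries $A_{ij}$, $i<j$, are independent and have finite second moments. The diagonal is arbitrary and fixed; a random diagonal independent of the other entries is covered by conditioning. Let $z=\lambda-i\eps$ with $\eps>0$, and $G=(z-A)^{-1}$.

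We absorb the diagonal into $z_i=z-A_{ii}$ and from now on take $A_{ii}=0$, so that $G=(Z-A)^{-1}$ with $Z=\mathrm{diag}(z_i)$. We let $\bm z=(z_1,\dots,z_N)$ vary freely in
\[
\mathcal D_\eps=\{\bm z:\ \im z_i\le-\eps\text{ for all }i\},\qquad \mathcal D=\bigcup_{\eps>0}\mathcal D_\eps .
\]
We write $\nabla_i=\partial/\partial z_i$ and $a_{ij}=A_{ij}^2$, and $\partial i$ for the set of $j$ with $A_{ij}\ne0$. A superscript $[i]$ marks a quantity computed after deleting node $i$. The letter $C$ denotes absolute constants, and $\bm v\cdot\bm u=\sum_iv_iu_i$.

The cavity equations of \cite{RTPK} are
\begin{equation}
\Delta_i^{(j)}=\frac{1}{z_i-\sum_{\ell\in\partial i\setminus j}a_{i\ell}\Delta_\ell^{(i)}},\qquad
\Delta_i=\frac{1}{z_i-\sum_{\ell\in\partial i}a_{i\ell}\Delta_\ell^{(i)}} .
\label{eq:cavity}
\end{equation}
We take a solution with positive imaginary parts. As shown below, one exists and the $\Delta_i$ are unique. The true and cavity spectral densities, broadened by a Lorentzian of width $\eps$, are
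\[
\varrho_A^\eps(\lambda)=\frac1{\pi N}\sum_i\im G_{ii},\qquad
\varrho_{\rm cav}^\eps(\lambda)=\frac1{\pi N}\sum_i\im\Delta_i .
\]

Put $\nu_{ij}=0$ if $A_{ij}$ and $-A_{ij}$ have the same law, and $\nu_{ij}=\E|A_{ij}|$ otherwise. Let $K\in[0,\infty]$ bound the moduli of the entries whose law is not symmetric, with $K=0$ if there are none. Define
\begin{equation}
\kappa=\max_{i,j}\E\,a_{ij}+\max_i\sum_j\nu_{ij}^2,\qquad
\theta=\frac{\kappa}{\eps^2},\qquad
\Lambda=\min\Big\{1+\log\Big(1+\frac{K^2}{\eps^2}\Big),\ \theta^{-1/2}\Big\}.
\end{equation}
When all laws are symmetric, $\kappa$ is the largest variance and $\Lambda=1$ for $\theta\le1$.

\medskip\noindent\textbf{Theorem.} \emph{Let $\bm z\in\mathcal D_\eps$ and $0<\theta\le1$. Then}
\begin{equation}
\frac1N\sum_i\E\,|G_{ii}-\Delta_i|^2\le\frac{C\Lambda\theta}{\eps^2},
\label{eq:main1}
\end{equation}
\emph{and, for any fixed numbers $v_i$ with $|v_i|\le1$,}
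\begin{equation}
\E\,\Big|\frac1N\sum_iv_i(G_{ii}-\Delta_i)\Big|\le\frac C\eps\Big(\theta+\sqrt{\frac{\Lambda\theta}{N}}\Big).
\label{eq:main2}
\end{equation}

For $\theta>1$ one has the trivial bound $|G_{ii}-\Delta_i|\le2/\eps$.

The proof compares both $G_{ii}$ and $\Delta_i$ with a logarithmic derivative of the matching polynomial. Several of its ingredients are known. Godsil and Gutman \cite{GG} identified this polynomial as the average of the determinant over edge signs, and Heilmann and Lieb \cite{HL} located its zeros. Averages over only some of the signs were used by Marcus, Spielman and Srivastava \cite{MSS}. The interpretation of Eqs.~\eqref{eq:cavity} on a covering tree is standard \cite{WF,ABS}. For a related comparison with positive weights, between the permanent and its Bethe approximation, see \cite{DJ}.

We shall often use the Schwarz--Pick inequality in several variables \cite{Rudin}: if $g$ is holomorphic on $\mathcal D$ and $\im g>0$, then
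\begin{equation}
\sum_i|\nabla_ig|\le\frac{\im g}{\eps}\qquad\text{on }\mathcal D_\eps .
\label{eq:pick}
\end{equation}

\subsection{Stability of the cavity equations}
This subsection is deterministic. Given a node $o$, let $\mathcal T_o$ be the tree of non-backtracking walks $\omega=(i_0,\dots,i_n)$ with $i_0=o$. The node $\omega$ carries the parameter $z_{i_n}$, and edges inherit their weights from $A$. Let $R$ be the inverse of the corresponding operator $Z-A$ on $\ell^2(\mathcal T_o)$, so that $\|R\|\le1/\eps$. By the Schur complement formula, the root entries of the resolvents of these trees and of their branches solve Eqs.~\eqref{eq:cavity}. They are holomorphic on $\mathcal D$ and have positive imaginary parts. We work with this solution.

Let $R(\omega)$ be the entry of $R$ between the root and $\omega$. The resolvent identity gives $\eps\sum_{\omega\text{ from }o}|R(\omega)|^2\le\im\Delta_o$. Rerooting $\mathcal T_o$ at $\omega$ gives $\mathcal T_{i_n}$, and $R$ is symmetric, so $R(\omega)$ is unchanged when $\omega$ is reversed. Hence, summing over walks with any starting point,
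\begin{equation}
\sum_{\omega\text{ ending at }i}|R(\omega)|^2\le\frac{\im\Delta_i}{\eps}\le\frac1{\eps^2}.
\label{eq:reverse}
\end{equation}
We draw two consequences.

\emph{Deleting a node.} We have $\nabla_i\Delta_o=-\sum_{\omega:o\to i}R(\omega)^2$. Replace $z_i$ by $z_i+t$. Letting $t\to+\infty$ deletes node $i$, again by the Schur complement formula. Thus
\begin{equation}
\sum_{o\ne i}|\Delta_o-\Delta_o^{[i]}|\le\frac1\eps\int_0^\infty\im\Delta_i(z_i+t)\,dt\le\frac\pi\eps .
\label{eq:delete}
\end{equation}
The last step is the usual spectral averaging bound. As a function of $z_i$, $\Delta_i$ has positive imaginary part and obeys $|\Delta_i|\le1/|\im z_i|$, so it is the Stieltjes transform of a measure of mass at most one.

\emph{Small residuals.} Suppose that numbers $m_i^{(j)}$ with positive imaginary parts, and numbers $m_o$ for $o$ in some set $O$, satisfy
\[
\frac1{m_i^{(j)}}=z_i-r_i^{(j)}-\sum_{\ell\in\partial i\setminus j}a_{i\ell}m_\ell^{(i)},\qquad
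\frac1{m_o}=z_o-r_o-\sum_{\ell\in\partial o}a_{o\ell}m_\ell^{(o)},
\]
where all residuals $r$ at node $i$ have modulus at most $e_i\le\eps/2$. Then
\begin{equation}
\sum_{o\in O}|m_o-\Delta_o|\le\frac2{\eps^2}\sum_ie_i .
\label{eq:small}
\end{equation}
To see this, let $V$ be the diagonal operator on $\mathcal T_o$ equal to $r_o$ at the root and to $r_{i_n}^{(i_{n-1})}$ elsewhere. Set
\[
\psi(\omega)=m_o\prod_{t=1}^nA_{i_{t-1}i_t}\,m_{i_t}^{(i_{t-1})}.
\]
Then $(Z-A-V)\psi$ is the unit vector at the root. Iterating
\[
\im m_i^{(j)}\ge|m_i^{(j)}|^2\Big(\frac\eps2+\sum_{\ell\in\partial i\setminus j}a_{i\ell}\im m_\ell^{(i)}\Big)
\]
shows that $\psi$ is square summable. So $m_o$ is the root entry of $R'=(Z-A-V)^{-1}$, and $\|R'\|\le2/\eps$. From $R'=R+RVR+RVR'VR$ we get
\[
|m_o-\Delta_o|\le2\sum_{\omega\text{ from }o}|R(\omega)|^2e_{i_n}.
\]
Summing over $o$ and using Eq.~\eqref{eq:reverse} gives Eq.~\eqref{eq:small}.

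\emph{Arbitrary residuals.} Short loops produce residuals much larger than $\eps$, so the smallness condition must be removed. Take any trial fields $x_{ij}$, $j\in\partial i$, with $\im x_{ij}\ge0$, and define
\begin{equation}
m_i=\frac1{z_i-\sum_{\ell\in\partial i}x_{i\ell}},\qquad
m_i^{(j)}=\frac1{z_i-\sum_{\ell\in\partial i\setminus j}x_{i\ell}},\qquad
\delta_{ij}=x_{ij}-a_{ij}m_j^{(i)} .
\label{eq:trial}
\end{equation}
We claim that on every weighted graph
\begin{equation}
\sum_i|m_i-\Delta_i|\le\frac{32}{\eps^2}\sum_i\sum_{j\in\partial i}|\delta_{ij}| .
\label{eq:stability}
\end{equation}
Taking $\delta_{ij}=0$ then gives the uniqueness stated above.

Let $D_i=\sum_j|\delta_{ij}|$, and call $i$ bad if $D_i>\eps/2$ and good otherwise. For a bad node, partition $\partial i$ into groups as follows. Start from singletons, and merge two groups whenever the sum of $|\delta_{ij}|$ over their union is at most $\eps/2$. At the end at most one group has sum $\le\eps/4$. The number $n_i$ of groups therefore obeys
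\[
n_i+1\le2+4D_i/\eps\le8D_i/\eps .
\]

Now split each bad node into $n_i$ copies. The copy belonging to a group $S$ keeps the edges in $S$ and receives the parameter $z_i-\sum_{\ell\in\partial i\setminus S}x_{i\ell}$, whose imaginary part is at most $-\eps$. On the split graph the same numbers $m_i^{(j)}$ satisfy the cavity equations with residuals
\[
r_i^{(j)}=\sum_{\ell\in S\setminus j}\delta_{i\ell},
\]
where $S$ is the group containing $j$, and $S=\partial i$ at a good node. If $S$ is a singleton this residual vanishes. Otherwise it is bounded by $\sum_{\ell\in S}|\delta_{i\ell}|\le\eps/2$. At a good node we also have $|r_o|\le D_o\le\eps/2$.

Let $\Delta^*$ be the exact solution on the split graph. Equation~\eqref{eq:small} gives
\[
\sum_{o\text{ good}}|m_o-\Delta_o^*|\le\frac2{\eps^2}\sum_iD_i .
\]
Deleting the copies from the split graph, or the bad nodes from the original one, leaves the same graph. Repeated use of Eq.~\eqref{eq:delete} thus gives
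\[
\sum_{o\text{ good}}|\Delta_o^*-\Delta_o|\le\frac\pi\eps\sum_{i\text{ bad}}(n_i+1)\le\frac{8\pi}{\eps^2}\sum_iD_i .
\]
Finally, $|m_i-\Delta_i|\le2/\eps\le4D_i/\eps^2$ at a bad node. Since $2+8\pi+4<32$, Eq.~\eqref{eq:stability} follows.

\subsection{The matching polynomial as a trial solution}
The matching polynomial is
\[
M(\bm z)=\sum_{\mathfrak m}\prod_{\{i,j\}\in\mathfrak m}(-a_{ij})\prod_{k\text{ not covered by }\mathfrak m}z_k ,
\]
where $\mathfrak m$ runs over sets of disjoint edges. It satisfies $\nabla_iM=M^{[i]}$ and $M=z_iM^{[i]}-\sum_ja_{ij}M^{[ij]}$. By induction on $N$, it has no zeros in $\mathcal D$, and
\begin{equation}
m_i=\frac{M^{[i]}}{M}=\frac1{z_i-\sum_ja_{ij}m_j^{[i]}}
\label{eq:mrec}
\end{equation}
has positive imaginary part. From now on $m_i$ denotes this ratio.

Choose $x_{ij}=a_{ij}m_j^{[i]}$ in Eq.~\eqref{eq:trial}, which is consistent with this notation. Let $M'$ be the matching polynomial with the edge $\{i,j\}$ erased. Equation~\eqref{eq:mrec} for that graph shows that $m_i^{(j)}=M^{[i]}/M'$ and $m_j^{(i)}=M^{[j]}/M'$. Therefore
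\begin{equation}
\delta_{ij}=a_{ij}\big(m_j^{[i]}-m_j^{(i)}\big)=a_{ij}\nabla_j\log m_i^{(j)}
=a_{ij}\,m_i^{(j)}\sum_{\ell\ne i,j}a_{i\ell}\nabla_jm_\ell^{[i]} .
\end{equation}

Fix $i$ and put $X_\ell=a_{i\ell}\im m_\ell^{[i]}$. Then $|\delta_{ij}|\le a_{ij}q_j$, where for every $j\ne i$
\[
q_j=\frac{\sum_{\ell\ne i,j}a_{i\ell}|\nabla_jm_\ell^{[i]}|}{\eps+\sum_{\ell\ne i,j}X_\ell}.
\]
By Eq.~\eqref{eq:pick}, each $q_j$ is at most $1/\eps$, and the numerators add up to at most $\sum_\ell X_\ell/\eps$. Except for one index that maximizes $X_j$, every denominator is at least $\frac12\sum_\ell X_\ell$. Hence $\sum_jq_j\le3/\eps$.

Since $q_j$ does not involve $A_{ij}$, we obtain $\E\sum_j|\delta_{ij}|\le3\kappa/\eps$. Equation~\eqref{eq:stability} and the bound $|m_i-\Delta_i|\le2/\eps$ now give
\begin{equation}
\frac1N\sum_i\E|m_i-\Delta_i|\le\frac{96\,\theta}{\eps},\qquad
\frac1N\sum_i\E|m_i-\Delta_i|^2\le\frac{192\,\theta}{\eps^2}.
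\label{eq:half}
\end{equation}
It remains to compare $m_i$ with $G_{ii}$.

\subsection{Averaging the signs row by row}
For a complex matrix $\Omega$ write $\im\Omega=(\Omega-\Omega^\dagger)/2i$, and suppose this is negative definite. Given a set of pairs $\{k,l\}$, let $A^\sigma$ be the symmetric matrix with entries $\sigma_{kl}A_{kl}$ on those pairs and zero elsewhere. The $\sigma_{kl}$ are independent uniform signs. Define
\[
Q=\big\langle\det(\Omega-A^\sigma)\big\rangle_\sigma,\qquad
\tau=Q^{-1}\big\langle\mathrm{adj}(\Omega-A^\sigma)\big\rangle_\sigma .
\]

We first check that $Q\ne0$, by induction on the number of pairs, in all dimensions at once. With no pairs, $\Omega$ is invertible. Adding the pair $\{k,l\}$ changes $Q$ into
\begin{equation}
Q-a_{kl}Q^{[kl]}=Q\Big(1-a_{kl}\frac{Q^{[k]}}{Q}\frac{Q^{[kl]}}{Q^{[k]}}\Big).
\label{eq:addpair}
\end{equation}
Adding $\zeta$ to $\Omega_{kk}$ changes $Q$ into $Q+\zeta Q^{[k]}$, which by the induction hypothesis is non-zero for $\im\zeta\le0$. Hence $Q^{[k]}/Q$ lies in the open upper half-plane, and so does $Q^{[kl]}/Q^{[k]}$. Their product is not a positive real number, so the expression \eqref{eq:addpair} is non-zero.

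Although $\tau$ is not a resolvent, it obeys the same inequality as one. If $-\im\Omega\ge\eps$, then for every complex vector $\bm y$
\begin{equation}
\eps\|\tau\bm y\|^2\le\im\bm y^\dagger\tau\bm y,\qquad\text{and hence}\qquad\|\tau\|\le1/\eps .
\label{eq:ward}
\end{equation}
Indeed, adding $\zeta\bm y\bm y^\dagger$ to $\Omega$ multiplies $Q$ by $1+\zeta\bm y^\dagger\tau\bm y$. This cannot vanish for $\im\zeta\le0$, so $\im\bm y^\dagger\tau\bm y\ge0$. Now write $\Omega=\Omega_1-i\Omega_2$ with $\Omega_1,\Omega_2$ Hermitian, and evaluate $\tau$ at $\Omega_1+\zeta\Omega_2$ for $\im\zeta<0$. At infinity, $\tau=\Omega_2^{-1}/\zeta+\mathcal O(\zeta^{-2})$. For $\bm y\neq0$ the non-negative harmonic function $\im\bm y^\dagger\tau\bm y$ is therefore strictly positive.

It follows that $\tau$ is invertible, and that $f(\zeta)=\bm y^\dagger\tau^{-1}\bm y$ maps the lower half-plane to itself with $f(\zeta)/\zeta\to\bm y^\dagger\Omega_2\bm y$. The Nevanlinna representation of $f$ gives $-\im f(-i)\ge\bm y^\dagger\Omega_2\bm y\ge\eps\|\bm y\|^2$. Replacing $\bm y$ by $\tau\bm y$ yields Eq.~\eqref{eq:ward}.

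Let $P_n$ be $\det(Z-A)$ averaged over auxiliary signs on all pairs with $\min(k,l)\le n$. Then $P_0=\det(Z-A)$ and, by Eq.~\eqref{eq:addpair}, $P_N=M$. Fix $n$ and put $b_k=A_{nk}$. The minor without node $n$ is averaged in the same way in $P_{n-1}$ and in $P_n$. Let $Q$ and $\tau$ refer to this minor. They do not depend on $\bm b$, and $\tau$ is symmetric. Expanding along row and column $n$ gives $P_n=Qs$ and $P_{n-1}=Q(s-W)$, where
\begin{equation}
s=z_n-\sum_kb_k^2\tau_{kk},\qquad W=\sum_{k\ne l}b_kT_{kl}b_l .
\label{eq:sW}
\end{equation}
Here $T_{kl}=\tau_{kl}$ if $k,l>n$, and $T_{kl}=0$ otherwise.

Both $s$ and $s-W$ are sign averages of $z_n-\bm b^T\tau\bm b$, so they lie in the lower half-plane. Thus $F_n=\log(s-W)-\log s$ is holomorphic on $\mathcal D$, and
\begin{equation}
u_i\equiv G_{ii}-m_i=\sum_{n=1}^N\nabla_iF_n .
\label{eq:telescope}
\end{equation}

\subsection{Estimates for one row}
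Let $\E_n$ be the average over $\bm b$, write $\nu_k=\nu_{nk}$, and put $w=W/s$. In this subsection $\bm z\in\mathcal D_\eps$ may depend on anything except $\bm b$, and $\theta$ need not be small.

We use the standard decoupling by a uniformly random subset $S$ of the indices \cite{Vershynin}:
\[
W=4\langle W_S\rangle_S,\qquad W_S=\sum_{k\in S,\ l\notin S}b_kT_{kl}b_l .
\]
Let $f$ be a function of $(b_m^2)_{m\in S}$ and $f'$ a function of $(b_m^2)_{m\notin S}$. By independence,
\begin{equation}
|\E_nW_Sff'|\le\|T\|\Big(\sum_{k\in S}|\E_nb_kf|^2\Big)^{1/2}\Big(\sum_{l\notin S}|\E_nb_lf'|^2\Big)^{1/2}.
\label{eq:decouple}
\end{equation}
Note that $\E_nb_kf=0$ if $b_k$ has a symmetric law. Hence $|\E_nb_kf|\le\nu_k$ whenever $|f|\le1$. For any matrix $T$ and any $\gamma_m$ with non-negative real parts, we conclude that
\begin{equation}
\Big|\E_n\sum_{k\ne l}b_kT_{kl}b_l\;e^{-\sum_m\gamma_mb_m^2}\Big|\le4\kappa\|T\| .
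\label{eq:bilinear}
\end{equation}

\emph{Mean.} Inserting $1/s=i\int_0^\infty e^{-its}dt$ and using $\|T\|\le1/\eps$, we get
\begin{equation}
|\E_nw|\le4\theta .
\label{eq:w1}
\end{equation}

\emph{Second moment.} Let $\bm b_S$ be $\bm b$ with the entries outside $S$ set to zero, and let $Y_S=\eps+\sum_{k\in S}b_k^2\im\tau_{kk}$, so that $Y_S\le|s|$. For a fixed vector $\bm y$, separating variance and mean gives $\E_n|\bm y\cdot\bm b|^2\le\kappa\|\bm y\|^2$. Jensen's inequality and an average over the entries outside $S$ then yield
\[
\E_n|w|^2\le16\kappa\Big\langle\E_n\frac{\|T\bm b_S\|^2}{Y_S^2}\Big\rangle_S .
\]
By Eq.~\eqref{eq:ward}, the diagonal terms of the quadratic form $\|T\bm b_S\|^2$ add up to at most $Y_S/\eps$. They contribute at most $\eps^{-2}$ to the average. For the off-diagonal terms we write $Y_S^{-2}=\int_0^\infty te^{-tY_S}dt$ and apply Eq.~\eqref{eq:bilinear} to $T^\dagger T$ restricted to $S$. They contribute at most $4\kappa\eps^{-4}$. Therefore
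\begin{equation}
\E_n|w|^2\le16\,\theta(1+4\theta).
\label{eq:w2}
\end{equation}

\emph{A correlation.} Consider
\begin{equation}
h=\frac{y_0-\sum_mb_m^2y_m}{\zeta-\sum_mb_m^2g_m},
\label{eq:h}
\end{equation}
where the coefficients do not depend on $\bm b$ and satisfy
\[
\im\zeta\le-\eps,\qquad0\le\im g_m\le1/\eps,\qquad|y_0|\le1,\qquad|y_m|\le\im g_m/\eps .
\]
Then $|h|\le1/\eps$. We claim that
\begin{equation}
|\E_nhw|+|\E_n\bar hw|\le\frac{C\theta}{\eps}\Big[1+\log\Big(1+\frac{K^2}{\eps^2}\Big)\Big].
\label{eq:w3}
\end{equation}

Represent the denominator of $h$ or $\bar h$ by an integral over $t$ as above, and $1/s$ by an integral over $t'$. This produces a factor of modulus at most $e^{-\eps(t+t')}$, times $e^{-\sum_m\gamma_mb_m^2}$ with $\operatorname{Re}\gamma_m\ge t\im g_m$. By Eq.~\eqref{eq:bilinear}, the term $y_0$ contributes at most $4\theta/\eps$. In the remaining terms we decouple $W$ and split the sum over $m$ between $S$ and its complement. The two parts are treated alike, so we apply Eq.~\eqref{eq:decouple} with
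\[
f=\Big(\sum_{m\in S}b_m^2y_m\Big)e^{-\sum_{m\in S}\gamma_mb_m^2},\qquad f'=e^{-\sum_{m\notin S}\gamma_mb_m^2},
\]
with $\bar y_m$ in place of $y_m$ in the case of $\bar h$.

Put $X_m=b_m^2\im g_m$ and $X=\sum_{m\in S}X_m$, so that $|f|\le Xe^{-tX}/\eps$. Only indices $k$ with an asymmetric law contribute, and for these
\[
Xe^{-tX}\le\min(K^2/\eps,\,1/t)+(X-X_k)e^{-t(X-X_k)} .
\]
The last term is independent of $b_k$. Moreover, $X-X_k$ either equals $X_*=X-\max_{m\in S}X_m$ or lies in $[X/2,X]$. Hence $|\E_nb_kf|\le\nu_k\rho(t)/\eps$, where
\[
\rho(t)=\min(K^2/\eps,\,1/t)+\E_n\big[X_*e^{-tX_*}+Xe^{-tX/2}\big].
\]
The right side of Eq.~\eqref{eq:decouple} is thus at most $\theta\rho(t)$. The integral over $t'$ gives $1/\eps$, and
\[
\int_0^\infty\rho(t)e^{-\eps t}dt\le5+\log(1+K^2/\eps^2).
\]
This proves Eq.~\eqref{eq:w3}.

\subsection{Summing over the rows}
We return to $\theta\le1$. The function $\phi_n=\im F_n$ lies in $(-\pi,\pi)$, so it is the principal argument of $1-w$. Consequently
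\[
|\phi_n|\le\pi|w|,\qquad|\phi_n+\im w|\le9|w|^2 .
\]
For $\|\bm v\|_\infty\le1$, the first Fourier coefficient of $\phi_n$ on a circle gives
\begin{equation}
\bm v\cdot\nabla F_n(\bm z)=\frac{4i}{\eps}\int_0^{2\pi}\frac{d\beta}{2\pi}\,e^{-i\beta}\,\phi_n\Big(\bm z+\frac\eps2e^{i\beta}\bm v\Big).
\end{equation}
The circle lies in $\mathcal D_{\eps/2}$, where Eqs.~\eqref{eq:w1}, \eqref{eq:w2} and \eqref{eq:w3} hold with $\eps/2$ in place of $\eps$. If $\bm v$ does not depend on row $n$, we obtain
\begin{equation}
|\E_n\,\bm v\cdot\nabla F_n|\le\frac{C\theta}{\eps},\qquad
\E_n|\bm v\cdot\nabla F_n|^2\le\frac{C\theta}{\eps^2},\qquad
|\E_n\,\bar h\;\bm v\cdot\nabla F_n|\le\frac{C\Lambda\theta}{\eps^2}.
\label{eq:F}
\end{equation}
In the last bound, the alternative $\Lambda=\theta^{-1/2}$ follows from the second bound and $|h|\le1/\eps$.

Let $\bm u^{[n]}$ be the vector $\bm u$ for the matrix without node $n$, with $u_n^{[n]}=0$. It does not depend on row $n$, and $\|\bm u^{[n]}\|_\infty\le2/\eps$. Since $\bm u=\nabla\log[\det(Z-A)/M]$, we have
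\begin{equation}
\bm u-\bm u^{[n]}=\nabla\log\frac1{G_{nn}}-\nabla\log\frac1{m_n},\qquad
\|\bm u-\bm u^{[n]}\|_1\le\frac2\eps ,
\label{eq:un}
\end{equation}
where the inequality follows from Eq.~\eqref{eq:pick}.

The Schur complement formula gives $1/G_{nn}=\hat s-\hat W$, where $\hat s$ and $\hat W$ are given by Eq.~\eqref{eq:sW} with $T=\tau=G^{[n]}$. The corresponding function $\hat F_n$ obeys the second bound in Eq.~\eqref{eq:F}, by the same proof. Thus
\[
\bm v\cdot(\bm u-\bm u^{[n]})=\bm v\cdot\nabla\hat F_n+\bm v\cdot\nabla\log\hat s-\bm v\cdot\nabla\log\frac1{m_n}.
\]
By Eqs.~\eqref{eq:pick} and \eqref{eq:mrec}, the last two terms have the form \eqref{eq:h}, with $g_k=G_{kk}^{[n]}$ and $g_k=m_k^{[n]}$ respectively, and $y_k=\bm v\cdot\nabla g_k$. We apply the third bound in Eq.~\eqref{eq:F} to them, and the Cauchy--Schwarz inequality to the first term. The result is
\begin{equation}
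\Big|\E_n\,\overline{\bm v\cdot(\bm u-\bm u^{[n]})}\;\bm v\cdot\nabla F_n\Big|\le\frac{C\Lambda\theta}{\eps^2}.
\label{eq:key}
\end{equation}

By Eq.~\eqref{eq:telescope},
\[
\E\|\bm u\|^2=\sum_n\E\,\overline{\bm u^{[n]}}\cdot\nabla F_n+\sum_n\E\,\overline{(\bm u-\bm u^{[n]})}\cdot\nabla F_n .
\]
Each term of the first sum has modulus at most $C\theta/\eps^2$, by the first bound in Eq.~\eqref{eq:F} with $\bm v=\eps\,\overline{\bm u^{[n]}}/2$. Each term of the second is bounded by averaging Eq.~\eqref{eq:key} over $\bm v\in\{-1,1\}^N$. Hence
\begin{equation}
\E\|\bm u\|^2\le CN\Lambda\theta/\eps^2 .
\label{eq:u1}
\end{equation}

For fixed $\bm v$, put $U=\bm v\cdot\bm u$. The same decomposition, with Eqs.~\eqref{eq:F}, \eqref{eq:un} and \eqref{eq:key}, gives
\[
\E|U|^2\le\frac{CN\theta}{\eps}\Big(\E|U|+\frac2\eps\Big)+\frac{CN\Lambda\theta}{\eps^2}.
\]
Since $\E|U|\le(\E|U|^2)^{1/2}$ and $\Lambda\ge1$, this implies
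\begin{equation}
(\E|U|^2)^{1/2}\le\frac C\eps\big(N\theta+\sqrt{N\Lambda\theta}\big).
\label{eq:u2}
\end{equation}
Combining Eqs.~\eqref{eq:u1} and \eqref{eq:u2} with Eq.~\eqref{eq:half} proves Eqs.~\eqref{eq:main1} and \eqref{eq:main2}.

\section{Examples and comparison}
\label{sec:examples}
We now apply the theorem to the two families considered in \cite{RTPK}, and then compare it with an example in which the error can be bounded from below.

\subsection{Tree-like symmetric matrices}
Let each $A_{ij}$ vanish with probability $1-c/N$, and otherwise be distributed as a weight $J$. Then
\[
\kappa\le\frac{c\,\E J^2+c^2(\E|J|)^2}{N},
\]
and the second term is absent if $J$ is symmetric. Suppose that $J$ is either symmetric with finite variance, or bounded. This includes bimodal and Gaussian weights, and adjacency matrices ($J=1$). For $\eps\le1$ we have $\sqrt\Lambda=\mathcal O(1/\eps)$, and Eq.~\eqref{eq:main2} gives
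\begin{equation}
\E\,\big|\varrho_A^\eps(\lambda)-\varrho_{\rm cav}^\eps(\lambda)\big|\le\frac{C'}{N\eps^3}\qquad\text{for all }\lambda\in\mathbb R .
\label{eq:poisson}
\end{equation}
Here $C'$ depends only on $c$ and the law of $J$. When $\theta>1$, Eq.~\eqref{eq:poisson} follows from the trivial bound.

The error vanishes as soon as $\eps\gg N^{-1/3}$, including in the tails and at the Dirac peaks. The weight of a peak is measured by $\pi\eps\varrho^\eps$, whose error vanishes for $\eps\gg N^{-1/2}$. At fixed $\eps$ the error is $\mathcal O(1/N)$, so the cavity equations reproduce, sample by sample, the fluctuations of order $N^{-1/2}$ found in \cite{ST,BGM}.

Homogeneity plays no role. Suppose the edges have arbitrary probabilities not exceeding $1/L$, with $L\le N$, and the weights are symmetric with variance at most one. Then Eq.~\eqref{eq:poisson} holds with $L$ in place of $N$ and an absolute constant. This covers diluted band matrices and block models.

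\subsubsection*{Large $c$ limit}
For symmetric weights of variance $1/c$ one has $\kappa=1/N$ for every $0<c\le N$. Equation~\eqref{eq:poisson} then holds with an absolute constant. In \cite{RTPK} the sparse case was explained by the absence of short loops, and the fully connected case by statistical decorrelation. One estimate now covers both, together with every intermediate connectivity.

\subsection{Covariance matrices}
Let $A=\bm\xi\bm\xi^T/d$, where $\bm\xi$ is an $N\times P$ matrix with independent entries. The equations of \cite{RTPK} for this case are
\begin{equation}
\frac1{\Delta_i^{(\mu)}}=z-\frac1d\sum_{\mu'\in\partial i\setminus\mu}\frac{\xi_{i\mu'}^2}{1-\Gamma_{\mu'}^{(i)}},\qquad
\Gamma_\mu^{(i)}=\frac1d\sum_{\ell\in\partial\mu\setminus i}\xi_{\ell\mu}^2\Delta_\ell^{(\mu)},
\label{eq:cov}
\end{equation}
and $\Delta_i$ is obtained by summing over all of $\partial i$. Introduce
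\[
H=\frac1{\sqrt d}\begin{pmatrix}0&\bm\xi\\ \bm\xi^T&0\end{pmatrix},
\]
and let $\zeta^2=z$ with $\im\zeta<0$. Write the cavity variances of $H$ at $\zeta$ as $\zeta\Delta_i^{(\mu)}$ and $1/[\zeta(1-\Gamma_\mu^{(i)})]$. Then Eqs.~\eqref{eq:cavity} become Eqs.~\eqref{eq:cov}, and we take the solution obtained in this way. Since $[(\zeta-H)^{-1}]_{ii}=\zeta[(z-A)^{-1}]_{ii}$, the theorem applies to $H$, with $\bm v$ the indicator of the first $N$ nodes.

In the ensemble of \cite{RTPK}, $\xi_{i\mu}$ equals $\pm1$ with probability $d/2N$ each and vanishes otherwise, so $\kappa=1/N$. For $\lambda$ in a compact subset of $(0,\infty)$ and $\eps\le1$, $|\zeta|$ is of order one and $|\im\zeta|$ is of order $\eps$. Hence Eq.~\eqref{eq:poisson} holds on that set. The constant depends on the set and on $\alpha=P/N$, but not on $d$.

\subsection{Optimality of the bounds}
Let $A$ be the direct sum of $N/L$ independent Poissonian matrices of size $L\ge3$, with symmetric weights $\pm1$ and a small fixed connectivity $c$. Take $z=-i$, so that $\theta=c/L$. Other values of $\eps$ follow by rescaling $A$ and $z$ together, which leaves $\theta$ unchanged.

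On a tree component $G_{ii}=\Delta_i$. On an isolated triangle whose weights have product $\chi=\pm1$,
\begin{equation}
G_{ii}=\frac{\chi+2i}{5},\qquad\Delta_i=\frac i{\sqrt5}.
\label{eq:triangle}
\end{equation}
The mean number of isolated triangles in a block is $\binom L3(c/L)^3(1-c/L)^{3(L-3)}$, which is of order $c^3$ uniformly in $L$. The left side of Eq.~\eqref{eq:main1} is therefore at least a constant times $\theta$.

Now take $v_i=1$. A component with $k$ nodes that contains a cycle has a spanning unicyclic subgraph. The mean number of such components in a block is thus at most $\binom Lk k^k(c/L)^k\le(ec)^k$. Those with $k\ge4$ contribute $\mathcal O(c^4)$ per block to $\E\sum_i(G_{ii}-\Delta_i)$. The triangles contribute a term of order $c^3$, because $2/5\ne1/\sqrt5$. For small $c$, the left side of Eq.~\eqref{eq:main2} is therefore at least a constant times $\theta$.

Finally, each block contains an isolated triangle with probability bounded away from zero. Given everything else, the signs $\chi$ of the triangles are independent and uniform. By Eq.~\eqref{eq:triangle} and Khintchine's inequality, $\E|\sum_i(G_{ii}-\Delta_i)|$ is at least a constant times $\sqrt{N/L}$. This gives the term $\sqrt{\theta/N}$.

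Thus, within the class of symmetric laws, no term in Eqs.~\eqref{eq:main1} and \eqref{eq:main2} can be improved by more than a constant. The case $L=N$ shows that the power of $N$ in Eq.~\eqref{eq:poisson} is optimal.

\section{Conclusions}
\label{sec:concl}
We have shown that the single-instance cavity equations are accurate for any matrix with independent, symmetrically distributed entries, with an error governed by the ratio of the largest variance to $\eps^2$. Asymmetric entries cost an explicit extra term and, if they are bounded, at most a logarithm. The stability inequality \eqref{eq:stability} may also be useful in practice: on any graph, it bounds the distance to the fixed point by residuals that can be computed at each iteration.

The bounds are optimal over the class of symmetric laws, but we do not claim that their dependence on $\eps$ is optimal for a fixed Poissonian ensemble. They do not reach the level spacing $1/N$, and they do not cover the equations at $\eps=0$, which were also used in \cite{RTPK}. Whether the factor $\Lambda$ is needed is not settled here.

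\end{document}
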